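\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\G}{\mathfrak g}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\X}{\mathbf X_\ell}
\newcommand{\la}{\lambda}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Gaudin Hamiltonians and classical invariant theory]
{Quadratic Gaudin Hamiltonians for general linear Lie superalgebras
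via classical invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cao, Cheong and Lam: the quadratic
Gaudin Hamiltonians on a singular weight space of a tensor product of
unitarizable highest weight $\gl(p+m|q+n)$-modules generically have a joint
eigenbasis, and all such bases come from the Gaudin model on
finite-dimensional $\gl(r+k)$-modules. We identify the two singular weight
spaces with the same subspace of an irreducible $\GL_d$-module. There the
Hamiltonians are given, up to additive scalars, by a formula that does not
involve $p,q,m,n$. The proof rests on Pieri's rule and the first fundamental
theorem for $\GL_d$.
\end{abstract}

\maketitle

\section{Introduction}

Gaudin \cite{G} attached commuting operators to a tensor product of $\ell$
representations and $\ell$ distinct complex numbers $z_1,\ldots,z_\ell$. A
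basic question is whether these operators have a joint eigenbasis. It is
treated in \cite{MTV,Ryb} for finite-dimensional modules over Lie algebras,
and in \cite{MVY,ChL1} for Lie superalgebras. The goal of this paper is a
short proof of the main theorem of Cao, Cheong and Lam
\cite[Theorems 1.1 and 4.5]{CCL}.

\begin{thm}[Theorem \ref{thm:main}]\label{main-1}
Let $L^\otimes$ be a tensor product of $\ell$ unitarizable highest weight
$\gl(p+m|q+n)$-modules as in Section \ref{sec:UM}, and fix a singular weight
space of $L^\otimes$. For generic $(z_1,\ldots,z_\ell)$, the quadratic Gaudin
Hamiltonians have a joint eigenbasis in this space. For $r$ and $k$ large,
every such basis is the image, under a fixed linear isomorphism, of a joint
eigenbasis of the quadratic Gaudin Hamiltonians for $\gl(r+k)$ in the
corresponding singular weight space of a tensor product of finite-dimensional
irreducible modules.
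\end{thm}

The proof in \cite{CCL} passes to central extensions of infinite rank,
compares three parabolic BGG categories by super duality, and truncates back
to finite rank. It then invokes the diagonalizability of the Gaudin algebra
from \cite{MTV,Ryb}. The same authors have recently proved a stronger theorem
on the whole Gaudin algebra, including simplicity of its spectrum
\cite{CCL2}. That proof uses truncation functors, odd reflections and
Berezinians to reduce to the case of polynomial modules \cite{ChL2}.

Our proof needs none of these tools. The factors of $L^\otimes$ are labeled by
dominant weights $\la^i$ of groups $\GL_{d_i}$, and the singular weight by a
dominant weight $\mu$ of $\GL_d$, where $d=\sum_i d_i$. We show that the
singular weight space is the multiplicity space
\[
\Hom_{\GL_{d_1}\times\cdots\times\GL_{d_\ell}}
(V_{\la^1}\otimes\cdots\otimes V_{\la^\ell},\,V_\mu),
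\]
and that the Casimir tensor in the factors $i$ and $j$ acts on it by
\[
\sum_{s\in J_i,\ t\in J_j}(e_{st}e_{ts}-e_{ss})+(p-q)d_id_j .
\]
Here the $e_{st}$ are the matrix units of $\gl_d$, and $J_i$ is the $i$-th
block of indices. Only the last scalar depends on $(p,q,m,n)$. Since
$\gl(r+k)$ is the case $(0,r,0,k)$, the eigenbases correspond. The operator is
also self-adjoint. This gives diagonalizability for real $z_i$, and hence for
generic $z_i$.

The ingredients are classical. The decomposition of the Fock space that we use
is due to Howe \cite{H}, with highest weights found by Cheng, Lam and Zhang
\cite{CLZ}, who applied it to characters and tensor product multiplicities. We
prove it in full. The exchange of multiplicity spaces is the see-saw argument
\cite{K}. For $p=q=n=0$ and all $d_i=1$, the formula for the Casimir tensor is
due to Toledano Laredo \cite[Section 3]{TL}. Its fermionic form is used in
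\cite{EMVZ} to vary the rank in the Knizhnik-Zamolodchikov equations, and
\cite{HM,ChL3} extend it to Bethe algebras of Lie superalgebras, again with
all $d_i=1$. Self-adjointness at real points appears in \cite[Section 3]{MVY}
and \cite{ChL3}. Our contribution is the observation that Toledano Laredo's
formula, summed over blocks, can take the place of super duality.

Section \ref{sec:pre} fixes notation, and Section \ref{sec:Fock} decomposes
the Fock space. Theorem \ref{main-1} is proved in Section \ref{sec:quad}.
Section \ref{sec:cubic}, which is not needed for that proof, applies the same
calculation to the cubic Hamiltonians.

\vskip 0.3cm
\noindent{\bf Notations.} We work over $\C$, and write $\N$ and $\Zp$ for the
positive and the non-negative integers. The conjugate of a partition $\nu$ is
$\nu'$, and $\langle x\rangle:=\max\{x,0\}$. Results of \cite{CCL} are
numbered as in the arXiv version.
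{\bf We fix $p,q,m,n\in\Zp$, not all zero, and an integer $\ell\ge2$.}

\section{Preliminaries}\label{sec:pre}

This section describes the modules in Theorem \ref{main-1} and states the
facts about $\GL_d$ that we use.

\subsection{General linear (super)algebras}

Let $I=\{1,\ldots,p+q+m+n\}$. Reading from the left, declare $p$ indices even,
then $q$ odd, $m$ even and $n$ odd, and write $|a|$ for the parity of $a$. Let
$I_-$ consist of the first $p+q$ indices and $I_+$ of the others. The Lie
superalgebra $\G=\gl(p+m|q+n)$ has a basis of matrix units $E_{ab}$
($a,b\in I$) of parity $|a|+|b|$. We call $(p,q,m,n)$ its \emph{type}.

We write a weight as the list of its values on the $E_{aa}$. For a $\G$-module
$M$, the \emph{singular weight space} $M^\sing_\xi$ consists of the vectors of
weight $\xi$ killed by all $E_{ab}$ with $a<b$. If it is nonzero, $\xi$ is a
\emph{singular weight}. The irreducible module of highest weight $\xi$ is
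denoted by $L(\xi)$. Its singular vectors span a line.

Tensor products follow the sign rule. The parity of a highest weight vector
does not matter: the signs caused by changing it in one factor are removed by
conjugating with the parity operators of the later factors.

\subsection{Unitarizable modules}\label{sec:UM}

For $d\in\N$, let $\cP_d$ be the set of integer sequences
$\la=(\la_1\ge\cdots\ge\la_d)$. Put
\[
\la^*=(-\la_d,\ldots,-\la_1),\qquad
\la^+=(\langle\la_1\rangle,\ldots,\langle\la_d\rangle),\qquad
\la^-=(\la^*)^+ .
\]
Partitions are padded with zeros as needed. We call $\la$ \emph{admissible} if
$\la^+_{m+1}\le n$ and $\la^-_{p+1}\le q$. In that case we define
\begin{equation}\label{eq:xi}
\begin{split}
\xi(\la)=\big(&-\langle\la^-_p-q\rangle,\ldots,-\langle\la^-_1-q\rangle,\
-(\la^-)'_q,\ldots,-(\la^-)'_1,\\
&\ \la^+_1,\ldots,\la^+_m,\
\langle(\la^+)'_1-m\rangle,\ldots,\langle(\la^+)'_n-m\rangle\big)
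-d\,\mathbf 1_{p|q},
\end{split}
\end{equation}
where $\mathbf 1_{p|q}$ has $p$ entries $1$, then $q$ entries $-1$, then
zeros. For fixed $d$, the weight $\xi(\la)$ determines $\la^+$ and $\la^-$,
hence $\la$. The modules $L(\xi(\la))$ are exactly the unitarizable modules of
\cite[Section 2.5 and Theorem 4.5]{CCL}.

In type $(0,r,0,k)$ all indices are odd, so $\G$ is the Lie algebra
$\gl(r+k)$. Here $\la$ is admissible if and only if its entries lie in
$[-r,k]$, and \eqref{eq:xi} becomes the dominant integral weight
\[
\la^\natural=\big(d-(\la^-)'_r,\ldots,d-(\la^-)'_1,\
(\la^+)'_1,\ldots,(\la^+)'_k\big).
\]
The finite-dimensional $\gl(r+k)$-module $L(\la^\natural)$ is the one that
corresponds to $L(\xi(\la))$ in \cite{CCL}; see (2.1) and (2.3) there.

\subsection{Representations of $\GL_d$}

Let $V=\C^d$, and let $V_\la$ be the irreducible $\GL_d$-module of highest
weight $\la\in\cP_d$, so that $V_\la^*\cong V_{\la^*}$. Rational
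$\GL_d$-modules are completely reducible. Each $V_\la$ has a Hermitian inner
product for which the matrix units $e_{st},e_{ts}\in\gl_d$ are adjoint. We
need two more textbook facts.

\smallskip
\noindent\emph{First fundamental theorem} \cite[Section 5.3.1]{GW}. The module
$V^{\otimes g}\otimes(V^*)^{\otimes h}$ has no nonzero invariants unless
$g=h$. For $g=h$, the invariants are spanned by the complete contractions, one
for each pairing of the factors $V$ with the factors $V^*$.

\smallskip
\noindent\emph{Pieri's rule} \cite[Section 6.1]{FH}. For $\nu\in\cP_d$, the
module $V_\nu\otimes S^gV$ (resp., $V_\nu\otimes\Lambda^gV$) is the direct sum
of the $V_\la$ with $\la\in\cP_d$ obtained from $\nu$ by adding a horizontal
(resp., vertical) strip of $g$ boxes. A horizontal strip has at most one box
in each column, and a vertical strip at most one in each row. Negative entries
are allowed, as one sees by twisting with a power of the determinant. By
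adjunction, tensoring with $S^gV^*$ (resp., $\Lambda^gV^*$) removes such a
strip.

\section{The Fock space}\label{sec:Fock}

In this section we realize the modules $L(\xi(\la))$ in a polynomial
superalgebra.

\subsection{The actions of $\G$ and $\GL_d$}

Let $\F_d$ be the polynomial superalgebra in variables $x_a^s$ of parity
$|a|$, where $a\in I$ and $1\le s\le d$. Let $\W$ be the algebra of operators
on $\F_d$ generated by the $x_a^s$ and the derivatives $\partial_a^s$. Set
\[
(\psi_a^s,\phi_a^s)=
\begin{cases}
(x_a^s,\ \partial_a^s)&\text{if }a\in I_+,\\
(\partial_a^s,\ -(-1)^{|a|}x_a^s)&\text{if }a\in I_-.
\end{cases}
\]
The $\psi$'s supercommute with each other, so do the $\phi$'s, and
\begin{equation}\label{eq:CCR}
(-1)^{|a||b|}\psi_b^t\phi_a^s=\phi_a^s\psi_b^t-\delta_{ab}\delta_{st}.
\end{equation}
These are the relations between coordinates and derivatives, so
$E_{ab}\mapsto\sum_s\psi_a^s\phi_b^s$ is an action of $\G$ on $\F_d$.

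Let $\GL_d$ act on $\F_d$ by algebra automorphisms, with $x_a^1,\ldots,x_a^d$
transforming as the standard basis of $V$ for $a\in I_+$ and as its dual basis
for $a\in I_-$. The derived action is
\begin{equation}\label{eq:e}
e_{st}=\sum_{a\in I_+}x_a^s\partial_a^t-\sum_{a\in I_-}x_a^t\partial_a^s
=\sum_{a\in I}\psi_a^s\phi_a^t+(p-q)\delta_{st}.
\end{equation}
For every $a\in I$, the $\psi_a^s$ transform under conjugation as the standard
basis of $V$, and the $\phi_a^s$ as its dual basis. Hence the two actions
commute.

\subsection{Howe duality}

For a $\GL_d$-module $M$ and $\la\in\cP_d$, let $M[\la]$ be the space of
vectors of weight $\la$ killed by all $e_{st}$ with $s<t$. Then $\F_d[\la]$ is
a $\G$-module. The next proof is Howe's argument \cite{H}.

\begin{lem}\label{lem:irr}
The $\G$-module $\F_d[\la]$ is irreducible or zero.
\end{lem}

\begin{proof}
The elements of $\W$ of degree at most $N$ in the generators are spanned by
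the products
$\psi_{a_1}^{s_1}\cdots\psi_{a_g}^{s_g}\phi_{b_1}^{t_1}\cdots\phi_{b_h}^{t_h}$
with $g+h\le N$. With the lower indices fixed, these products span a quotient
of $V^{\otimes g}\otimes(V^*)^{\otimes h}$. By complete reducibility and the
first fundamental theorem, the invariants are spanned by complete contractions
of the upper indices. After reordering, such a contraction is $\pm$ a product
of $E_{ab}$'s plus an invariant of lower degree. By induction, $\W^{\GL_d}$ is
the image of $U(\G)$.

For a finite-dimensional subspace $U\subseteq\F_d$, the restriction map
$\W\to\Hom(U,\F_d)$ is onto. Indeed, on polynomials of bounded degree, the
projection $\pi$ to the constant term is a polynomial in the Euler operator.
For multi-indices $A$ and $B$, the operator $x^A\pi\,\partial^B$ sends the
monomial $x^B$ to a nonzero multiple of $x^A$ and kills all other monomials.

Now let $v,w\in\F_d[\la]$ with $v\ne0$, and let $U\cong V_\la$ be the
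$\GL_d$-module generated by $v$. There is a $\GL_d$-homomorphism $U\to\F_d$
sending $v$ to $w$. By complete reducibility it is the restriction of an
invariant element of $\W$. Thus $w\in U(\G)v$.
\end{proof}

\begin{lem}\label{lem:hw}
If $\F_d[\la]\ne0$, then $\la$ is admissible. If $\la$ is admissible, then
$\xi(\la)$ is a singular weight of $\F_d[\la]$.
\end{lem}

\begin{proof}
For $\alpha\in\Zp^I$, let $\F_d(\alpha)$ consist of the polynomials that are
homogeneous of degree $\alpha_a$ in $x_a^1,\ldots,x_a^d$ for each $a$. This is
the $\G$-weight space of weight
$\big((-\alpha_a)_{a\in I_-},(\alpha_a)_{a\in I_+}\big)-d\,\mathbf 1_{p|q}$.
As a $\GL_d$-module, it is the tensor product of the $S^{\alpha_a}V$ for $a$
even and the $\Lambda^{\alpha_a}V$ for $a$ odd, with $V^*$ in place of $V$ for
$a\in I_-$.

List the $\alpha_a$ by running through $I_+$ upwards and then through $I_-$
downwards. By Pieri's rule, $V_\la$ occurs in $\F_d(\alpha)$ if and only if
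some path in $\cP_d$ leads from $0$ to $\la$ as follows. It adds $m$
horizontal and then $n$ vertical strips, next removes $q$ vertical and then
$p$ horizontal strips, and the strips have the listed sizes.

Let $\nu$ be the partition reached after the additions. Then
$\nu\supseteq\la^+$ and $\nu_{m+1}\le n$, so $\la^+_{m+1}\le n$. The same
argument for $V_{\la^*}\subseteq\F_d(\alpha)^*$ gives $\la^-_{p+1}\le q$. This
proves the first assertion.

Every path has $\sum_{a\in I_+}\alpha_a\ge|\la^+|$, with equality if and only
if $\nu=\la^+$. In the case of equality, the later terms of the path are
$\la^++\rho^*$ for partitions $\rho\subseteq\la^-$. Such a path therefore
amounts to building the diagram of $\la^+$ from $m$ horizontal and then $n$
vertical strips, and that of $\la^-$ from $q$ vertical and then $p$ horizontal
strips. If $\la$ is admissible, we can take as strips
\begin{itemize}
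\item the first $m$ rows of $\la^+$, then what remains of its first $n$
columns;
\item the first $q$ columns of $\la^-$, then what remains of its first $p$
rows.
\end{itemize}
This gives a nonzero $v\in\F_d[\la]$ of weight $\xi(\la)$. At each step, the
chosen strip contains every strip that could be used at that step. So its list
of sizes is lexicographically largest among the paths with $\nu=\la^+$.

Let $a<b$. If $a\in I_-$ and $b\in I_+$, then $E_{ab}$ lowers the total degree
in the variables indexed by $I_+$. Otherwise it preserves this degree and
raises the list $\alpha$ lexicographically. In both cases $V_\la$ does not
occur in the resulting weight space, so $E_{ab}v=0$.
\end{proof}

\begin{prop}[cf. \cite{H,CLZ}]\label{prop:Howe}
For admissible $\la\in\cP_d$, we have $\F_d[\la]\cong L(\xi(\la))$ as
$\G$-modules and $(\F_d)^\sing_{\xi(\la)}\cong V_\la$ as $\GL_d$-modules. The
module $\F_d$ has no other singular weights.
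\end{prop}

\begin{proof}
The two lemmas give the first isomorphism, and hence
$\F_d\cong\bigoplus_\la V_\la\otimes L(\xi(\la))$, summed over admissible
$\la$. Now take singular vectors, and recall that the $\xi(\la)$ are distinct.
\end{proof}

\section{Quadratic Gaudin Hamiltonians}\label{sec:quad}

In this section we express the Hamiltonians in terms of $\gl_d$ and deduce
Theorem \ref{main-1}.

\subsection{A model independent of the type}

Let $\X\subset\C^\ell$ be the set of points $z=(z_1,\ldots,z_\ell)$ with
distinct coordinates. On a tensor product of $\ell$ modules over $\G$, write
$E_{ab}^{(i)}$ for the action in the $i$-th factor. For $z\in\X$, the
\emph{quadratic Gaudin Hamiltonians} are
\[
H^i=\sum_{j\ne i}\frac{\Omega^{(ij)}}{z_i-z_j},\qquad\text{where}\quad
\Omega^{(ij)}=\sum_{a,b\in I}(-1)^{|b|}E_{ab}^{(i)}E_{ba}^{(j)}.
\]
The Casimir tensor $\Omega$ is symmetric and $\G$-invariant. As usual, it
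follows that the $H^i$ commute with $\G$ and with each other (see
\cite[Section 3]{MVY}). In type $(0,r,0,k)$ we denote them by $H^i_{(r,k)}$.
As in \cite{CCL}, these are the negatives of the customary Hamiltonians for
$\gl(r+k)$.

Fix admissible $\la^i\in\cP_{d_i}$ for $i=1,\ldots,\ell$, and set
\[
L^\otimes=L(\xi(\la^1))\otimes\cdots\otimes L(\xi(\la^\ell)),
\qquad d=d_1+\cdots+d_\ell.
\]
Cut $\{1,\ldots,d\}$ into consecutive blocks $J_1,\ldots,J_\ell$ of sizes
$d_1,\ldots,d_\ell$. Multiplication identifies
$\F_{d_1}\otimes\cdots\otimes\F_{d_\ell}$ with $\F_d$, and then
$E_{ab}^{(i)}=\sum_{s\in J_i}\psi_a^s\phi_b^s$. For $i\ne j$, define
\[
\Theta^{ij}=\sum_{s\in J_i,\ t\in J_j}(e_{st}e_{ts}-e_{ss})\in U(\gl_d).
\]

\begin{lem}\label{lem:key}
On $\F_d$ we have $\Omega^{(ij)}=\Theta^{ij}+(p-q)d_id_j$.
\end{lem}

\begin{proof}
Let $s\in J_i$ and $t\in J_j$. Moving $\phi_b^s$ to the right and using
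\eqref{eq:CCR}, we get
\[
(-1)^{|b|}\psi_a^s\phi_b^s\,\psi_b^t\phi_a^t
=(-1)^{|a||b|}\psi_a^s\,\psi_b^t\phi_a^t\,\phi_b^s
=\psi_a^s(\phi_a^t\psi_b^t-\delta_{ab})\phi_b^s .
\]
By \eqref{eq:e}, the sum over $a$ and $b$ is $e_{st}e_{ts}-e_{ss}+p-q$. Now
sum over $s$ and $t$.
\end{proof}

For a $\GL_d$-module $M$, let $M[\ula]$ be the space of vectors of weight
$(\la^1,\ldots,\la^\ell)$ killed by all $e_{st}$ with $s<t$ in the same block.

\begin{prop}\label{prop:model}
Every singular weight of $L^\otimes$ equals $\xi(\mu)$ for a unique admissible
$\mu\in\cP_d$. For each admissible $\mu\in\cP_d$, there is a linear
isomorphism
\[
(L^\otimes)^\sing_{\xi(\mu)}\cong V_\mu[\ula]
\]
under which every $\Omega^{(ij)}$ becomes $\Theta^{ij}+(p-q)d_id_j$.
\end{prop}

\begin{proof}
Proposition \ref{prop:Howe}, applied to each $\F_{d_i}$, identifies
$L^\otimes$ with $\bigotimes_i\F_{d_i}[\la^i]=\F_d[\ula]$, compatibly with all
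$E_{ab}^{(i)}$. So for every weight $\xi$,
\[
(L^\otimes)^\sing_\xi=\F_d[\ula]\cap(\F_d)^\sing_\xi=(\F_d)^\sing_\xi[\ula].
\]
By the same proposition, $(\F_d)^\sing_\xi$ is isomorphic to $V_\mu$ if
$\xi=\xi(\mu)$, and is zero if $\xi$ is not of this form. Lemma \ref{lem:key}
gives the action of $\Omega^{(ij)}$.
\end{proof}

\subsection{Diagonalization and comparison of eigenbases}

By \emph{generic} $z$ we mean all $z$ in a nonempty Zariski open subset of
$\X$.

\begin{lem}\label{lem:generic}
Let $A(z)$ be a square matrix of regular functions on $\X$. If $A(z)$ is
diagonalizable for all real $z\in\X$, then it is diagonalizable for generic
$z$.
\end{lem}

\begin{proof}
Let $f$ be the product of the distinct monic irreducible factors of the
characteristic polynomial of $A$ over $\C(z_1,\ldots,z_\ell)$. Then $f(A)$ is
nilpotent, and $f$ has nonzero discriminant. Let $Y\subseteq\X$ be the
nonempty Zariski open set where the coefficients of $f$ are defined and the
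discriminant does not vanish. At a real point of $Y$, the matrix $f(A)$ is
nilpotent and diagonalizable, hence zero. These points are Zariski dense, so
$f(A)=0$ on $Y$. Thus, for $z\in Y$, the matrix $A(z)$ is annihilated by a
polynomial with simple roots.
\end{proof}

\begin{thm}\label{thm:main}
Let $\xi$ be a singular weight of $L^\otimes$, and write $\xi=\xi(\mu)$ with
$\mu\in\cP_d$ admissible.
\begin{enumerate}[\normalfont(i)]
\item The Hamiltonians $H^1,\ldots,H^\ell$ are simultaneously diagonalizable
on $(L^\otimes)^\sing_\xi$ for generic $z$, and for every real $z\in\X$.
\item Let $r\in\Zp$ and $k\in\N$ be such that all entries of
$\la^1,\ldots,\la^\ell,\mu$ lie in $[-r,k]$, and let $L^\natural$ be the
tensor product of the finite-dimensional irreducible $\gl(r+k)$-modules
$L((\la^i)^\natural)$. There is a linear isomorphism
$\Phi:(L^\natural)^\sing_{\mu^\natural}\to(L^\otimes)^\sing_\xi$, independent
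of $z$, such that
\begin{equation}\label{eq:Phi}
\Phi^{-1}H^i\,\Phi=H^i_{(r,k)}+(p-q+r)\sum_{j\ne i}\frac{d_id_j}{z_i-z_j}
\end{equation}
for all $i$ and all $z\in\X$. In particular, $\Phi$ gives a bijection from the
joint eigenbases of the $H^i_{(r,k)}$ to the joint eigenbases of the $H^i$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Each $\Theta^{ij}$ is self-adjoint on $V_\mu$. By Proposition
\ref{prop:model}, for real $z$ each $H^i$ is a self-adjoint operator on the
finite-dimensional space $V_\mu[\ula]$, and so is diagonalizable. By Lemma
\ref{lem:generic}, it is diagonalizable for generic $z$ too. Commuting
diagonalizable operators have a joint eigenbasis.

(ii) Apply Proposition \ref{prop:model} in the types $(0,r,0,k)$ and
$(p,q,m,n)$, and let $\Phi$ be the composite
\[
(L^\natural)^\sing_{\mu^\natural}\cong V_\mu[\ula]\cong(L^\otimes)^\sing_\xi .
\]
On $V_\mu[\ula]$, the two Casimir tensors act by $\Theta^{ij}-rd_id_j$ and
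$\Theta^{ij}+(p-q)d_id_j$. This gives \eqref{eq:Phi}.
\end{proof}

\begin{rem}
As in \cite[Theorem 4.5]{CCL}, the generic condition may depend on the
singular weight. There are countably many singular weights, so (i) holds for
all of them at once outside a countable union of hypersurfaces, and also at
every real point.
\end{rem}

\begin{rem}
Twisting the factors by multiples of the supertrace adds scalars to the $H^i$,
so Theorem \ref{main-1} also covers such twists. Part (i) holds even for
non-integral highest weights, by the argument of \cite[Section 3]{MVY}.
Suppose that each factor is a highest weight module with an inner product for
which $E_{ab}$ has adjoint $\sigma_a\sigma_bE_{ba}$, where the $\sigma_a$ are
fixed signs. Weight spaces are orthogonal and homogeneous, so the same adjoint
formula holds for $E_{ab}^{(i)}$ and the product inner product. The adjoint of
$\Omega^{(ij)}$ is then $\Omega^{(ji)}=\Omega^{(ij)}$, and Lemma
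\ref{lem:generic} applies.
\end{rem}

\begin{rem}
Let $\kappa\ne0$. By \eqref{eq:Phi}, on a simply connected open subset of $\X$
the map
\[
f\longmapsto\prod_{i<j}(z_i-z_j)^{(p-q+r)d_id_j/\kappa}\,\Phi f
\]
identifies the solutions of the Knizhnik-Zamolodchikov equations
$\kappa\,\partial f/\partial z_i=H^i_{(r,k)}f$ in
$(L^\natural)^\sing_{\mu^\natural}$ with those of
$\kappa\,\partial f/\partial z_i=H^if$ in $(L^\otimes)^\sing_\xi$. This is
\cite[Theorem 1.3]{CCL} for the modules considered here. That theorem also
allows non-unitarizable modules, which our method does not treat.
\end{rem}

\section{Cubic Gaudin Hamiltonians for $\gl(m|n)$}\label{sec:cubic}

In this section $p=q=r=0$, so the factors of $L^\otimes$ are irreducible
polynomial $\gl(m|n)$-modules. For $i\notin\{j,h\}$, put
\[
T^{ijh}=\sum_{a,b,c\in I}(-1)^{(|b|+|c|)(|a|+|c|+1)}
E_{ab}^{(i)}E_{ca}^{(j)}E_{bc}^{(h)}.
\]
The cubic Hamiltonians of \cite[Section 5.1]{CCL} are
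\[
\mathcal C^i=\sum_{\substack{j,h\ne i\\ j\ne h}}
\frac{T^{ijh}}{(z_i-z_j)(z_i-z_h)}
+\sum_{j\ne i}\frac{T^{ijj}-T^{jii}}{(z_i-z_j)^2},
\qquad
\mathcal D^i=\sum_{j\ne i}\frac{T^{jii}}{z_i-z_j}.
\]
They are extracted there from the commutative Gaudin algebra of
\cite[Section 3.2]{MR}. We take from that construction only the fact that they
commute on $L^\otimes$ with each other and with the $H^i$.

\begin{cor}[{cf. \cite[Theorem 1.2]{CCL}}]
For generic $z$, the operators $H^i,\mathcal C^i,\mathcal D^i$
$(1\le i\le\ell)$ are simultaneously diagonalizable on
$(L^\otimes)^\sing_\xi$. The map $\Phi$ intertwines them with the same
operators in type $(0,0,0,k)$, and so matches the joint eigenbases of the two
families.
\end{cor}

\begin{proof}
Let $s\in J_i$, $t\in J_j$ and $u\in J_h$. As in Lemma \ref{lem:key},
\[
(-1)^{(|b|+|c|)(|a|+|c|+1)}
\psi_a^s\phi_b^s\,\psi_c^t\phi_a^t\,\psi_b^u\phi_c^u
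=\psi_a^s(\phi_a^t\psi_c^t-\delta_{ac})(\phi_c^u\psi_b^u-\delta_{bc})\phi_b^s .
\]
Hence $T^{ijh}$ acts on $V_\mu[\ula]$ by
$\sum_{s,t,u}(e_{st}e_{tu}e_{us}-e_{st}e_{ts}-e_{su}e_{us}+e_{ss})$. This does
not depend on $m$ or $n$, and its adjoint is $T^{ihj}$. So $\mathcal C^i$ and
$\mathcal D^i$ are self-adjoint for real $z$, and the proof of Theorem
\ref{thm:main} applies.
\end{proof}

\end{document}
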